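\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of a counting theorem related to\\ Kotzig's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by Kotzig's perfect $1$-factorisation conjecture, Glock and Sgueglia proved that, for any $k$ edge-disjoint perfect matchings of $K_n$, a proportion $\Theta_k(n^{-k/2})$ of all perfect matchings form a Hamilton cycle with every one of them. Their proof combines absorption, a random process, entropy and switchings. We give a short elementary proof, in which one averaging argument in a search tree yields both bounds, and the absorbers come directly from the easy case $k=2$. The proof allows the given matchings to have total overlap $(1/2-\eps)n$, where the constant $1/2$ is best possible; the previous bound was $n^{1/8}$. We also recover the existence theorem of Glock and Sgueglia and their theorem on random graphs.
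\end{abstract}

\section{Introduction}
\label{sec:intro}

Two edge-disjoint perfect matchings on the same vertex set together form a collection of even cycles. A partition of the edges of a graph into perfect matchings is a \emph{perfect $1$-factorisation} if, for any two of the matchings, this collection is a single Hamilton cycle. The following problem dates from 1963.

\begin{conj}[Kotzig~\cite{Kot}]
Every complete graph of even order has a perfect $1$-factorisation.
\end{conj}

The conjecture holds for $K_n$ if $n-1$ is prime~\cite{Kot} or $n/2$ is prime~\cite{And}; see~\cite{Ros} for a survey. Cheng and Sgueglia~\cite{CS} recently proved an asymptotic version.

If the matchings are to be chosen one after another, one is led to the following notion. A \emph{mate} of perfect matchings $M_1,\dots,M_k$ on a set $V$ is a perfect matching $M$ on $V$ such that $M\cup M_i$ is a Hamilton cycle for every $i\in[k]$. Throughout, $n=|V|$ is even. There are $(n-1)!!=(\sqrt2+o(1))(n/e)^{n/2}$ perfect matchings on $V$, and a proportion $\Theta(n^{-1/2})$ of them are mates of a single given matching. Kim and Wormald~\cite{KW} showed that being a mate of $M_1$ and being a mate of $M_2$ are asymptotically independent events when $M_1$ and $M_2$ are edge-disjoint. For $k\ge3$, even the existence of a mate is not obvious. Glock and Sgueglia~\cite{GS} established it, and found the order of magnitude of the number of mates for every fixed $k$. The purpose of this note is to give a short proof of their theorem.

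\subsection{Main results}

We prove all three theorems stated in the introduction of~\cite{GS}. The first is an application to the binomial random graph.

\begin{theorem}[{\cite[Theorem 1.2]{GS}}]\label{thm:random}
For each $k$ there is $C$ such that, if $p\ge C\log n/n$, then with high probability $G(n,p)$ has $k$ edge-disjoint perfect matchings, any two of which form a Hamilton cycle.
\end{theorem}

Glock, Lichev and Sgueglia~\cite{GLS} have since obtained a hitting time version of Theorem~\ref{thm:random}. Their argument applies P\'osa rotations to matchings that are themselves random, whereas the next two theorems concern arbitrary given matchings. Call an edge of $M_i$ \emph{exclusive} if it lies in no $M_j$ with $j\ne i$.

\begin{theorem}[{\cite[Theorem 1.3]{GS}}]\label{thm:exist}
For each $k$ there is $C$ such that any perfect matchings $M_1,\dots,M_k$ on a common vertex set, each having at least $C$ exclusive edges, have a mate.
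\end{theorem}

The main result of~\cite{GS} is the counting theorem, which we prove in the following stronger form.

\begin{theorem}\label{thm:count}
Fix $k\in\mathbb N$ and $0<\eps<1/2$, and let $n$ be sufficiently large. If $M_1,\dots,M_k$ are perfect matchings on a set of $n$ vertices with
\[
\sum_{1\le i<j\le k}|M_i\cap M_j|\le(1/2-\eps)n,
\]
then they have $\Theta_{k,\eps}\big(n^{-k/2}(n/e)^{n/2}\big)$ mates.
\end{theorem}

This contains \cite[Theorem 1.4]{GS}, where the matchings are edge-disjoint, and \cite[Theorem 4.1]{GS}, where the overlap is at most $n^{1/8}$. One cannot take $\eps=0$. Indeed, if $M_1=M_2$ and $M_2,\dots,M_k$ are edge-disjoint, then the sum equals $n/2$, while the theorem for $k-1$ matchings shows that there are $\Theta_k(n^{-(k-1)/2}(n/e)^{n/2})$ mates.

We now describe the proof and its relation to earlier work. As in~\cite{KW,GS}, a mate is built edge by edge, and each chosen edge is contracted to give a smaller instance of the problem. The number of choices at each step depends on the overlap of the current matchings. In~\cite{GS} the edges of a uniformly random partial solution are exposed in random order, and the overlap is shown to correct itself slowly in expectation. This requires knowing that all possible next edges are about equally likely, which is proved by a series of switchings. The upper bound then needs an entropy argument.

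We keep the idea that the overlap corrects itself, but we \emph{choose} the vertex to be matched next, taking it from a shared edge whenever there is one. Then all but boundedly many choices of its partner reduce the overlap or keep it at zero. A standard exponential weight (as in drift analysis, see~\cite{Haj}) shows that almost all instances deep in the resulting search tree have no overlap at all. Both bounds follow at once, and no random solution has to be analysed.

For Theorem~\ref{thm:exist} we follow the absorbing strategy of~\cite{GS}, including their way of planting an absorber. The absorbers themselves are built there by an induction that makes the matchings equal two at a time. We instead fix the two mates that the absorber must provide, and then choose each of its $k$ matchings separately, using the case $k=2$.

The proofs of Theorems~\ref{thm:exist} and~\ref{thm:count} are self-contained. Theorem~\ref{thm:random} is deduced, as in~\cite{GS}, with the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}.

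\section{Notation, organisation and basic concepts}

\subsection{Notation}
We write $M(v)$ for the partner of $v$ in a perfect matching $M$. The union of two perfect matchings is regarded as a multigraph, so a common edge forms a cycle of length two. For even $m\ge0$ we let $(m-1)!!=(m-1)(m-3)\cdots1$, with $(-1)!!=1$. Logarithms are natural, and implicit constants may depend on $k$ and $\eps$.

\subsection{Organisation of the paper}
Theorems~\ref{thm:exist}, \ref{thm:count} and~\ref{thm:random} are proved in Sections~\ref{sec:exist}, \ref{sec:count} and~\ref{sec:random}, respectively. Section~\ref{sec:remarks} contains some final remarks.

\subsection{Basic concepts}
Our terminology is adapted from~\cite{GS}, where a contraction is called a reduced configuration.

\begin{defin}[Configuration]
A \emph{$k$-configuration} is a tuple $\cM=(M_1,\dots,M_k)$ of perfect matchings on a non-empty set $V$. Its \emph{order} is $|V|$, the edges of $M_i$ have \emph{colour} $i$, and its \emph{overlap} is $R(\cM):=\sum_{i<j}|M_i\cap M_j|$. We write $f(\cM)$ for the number of mates of $\cM$, and call $\cM$ \emph{solvable} if $f(\cM)>0$. The colourwise union of $k$-configurations $\cA$ and $\cB$ on disjoint vertex sets is denoted by $\cA\sqcup\cB$.
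\end{defin}

\begin{defin}[Contraction]
A pair $uv$ of distinct vertices is \emph{available} if it lies in no $M_i$. In this case the \emph{contraction} $\cM/uv$ is the $k$-configuration on $V\setminus\{u,v\}$ obtained as follows: in each $M_i$, replace the two edges at $u$ and $v$ by the single edge $M_i(u)M_i(v)$.
\end{defin}

\begin{observation}\label{obs:contract}
Let $\cM$ have order at least $4$. Every edge of a mate is available, and if $uv$ is available, then $M\mapsto M\cup\{uv\}$ is a bijection from the mates of $\cM/uv$ to the mates of $\cM$ containing $uv$. In particular, for every vertex $v$,
\begin{equation}\label{eq:rec}
f(\cM)=\sum_{u\,:\,uv\text{ available}}f(\cM/uv).
\end{equation}
\end{observation}

\begin{proof}
An unavailable edge would create a cycle of length two. If $uv$ is available, then in colour $i$ the map replaces the edge $M_i(u)M_i(v)$ by the path $M_i(u),u,v,M_i(v)$, which does not change the number of cycles.
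\end{proof}

Thus a configuration is solvable if some sequence of contractions turns it into a solvable one.

\begin{observation}\label{obs:greedy}
Every $k$-configuration can be contracted to one of order at most $k+1$. Every $2$-configuration is solvable.
\end{observation}

\begin{proof}
While the order is at least $k+2$, every vertex lies in an available pair. For $k=2$ we end with order $2$, where the unique perfect matching is a mate.
\end{proof}

\section{Existence -- Proof of Theorem~\ref{thm:exist}}
\label{sec:exist}

We first construct a configuration that makes any other configuration solvable, and then show that it can be produced by contractions.

\subsection{A universal absorber}

\begin{lemma}\label{lem:absorber}
For each $k$ there is a $k$-configuration $\cA^*$ such that $\cA^*\sqcup\cB$ is solvable for every $k$-configuration $\cB$.
\end{lemma}

\begin{proof}
First, a disjoint union of two solvable configurations is solvable. Indeed, take a mate of each, pick an edge $ab$ from the first and an edge $cd$ from the second, and replace these by $ac$ and $bd$. In every colour this joins the two cycles into one.

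Second, for every $k$-configuration $\cL=(L_1,\dots,L_k)$ there is a solvable $\cA$ such that $\cA\sqcup\cL$ is solvable. To see this, let $X$ be the vertex set of $\cL$, let $X'=\{x':x\in X\}$ be a disjoint copy, and let $L_i'$ be the copy of $L_i$ on $X'$. Fix any perfect matching $P$ on $X'$. By Observation~\ref{obs:greedy}, the $2$-configuration $(P,L_i')$ has a mate $A_i$. Then $P$ is a mate of $\cA:=(A_1,\dots,A_k)$. Moreover, $Q:=\{xx':x\in X\}$ is a mate of $\cA\sqcup\cL$, since $Q\cup A_i\cup L_i$ arises from the Hamilton cycle $A_i\cup L_i'$ by replacing each edge $x'y'$ of $L_i'$ by the path $x'xyy'$.

Now list the $k$-configurations of order at most $k+1$, up to isomorphism, as $\cL_1,\dots,\cL_s$. Take $\cA_j$ for $\cL_j$ as above and put $\cA^*:=\cA_1\sqcup\dots\sqcup\cA_s$. By Observation~\ref{obs:greedy}, any $\cA^*\sqcup\cB$ can be contracted to a copy of $\cA^*\sqcup\cL_j$ for some $j$. This is the disjoint union of the solvable configurations $\cA_j\sqcup\cL_j$ and $\cA_h$ for $h\ne j$, so it is solvable.
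\end{proof}

\subsection{Planting the absorber}
The next lemma and its proof follow Lemmas 3.6 and 3.7 of~\cite{GS}. Together with Lemma~\ref{lem:absorber}, it proves Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:plant}
For every $k$-configuration $\cA$ there is $C$ such that every $k$-configuration with at least $C$ exclusive edges in each colour can be contracted to one of the form $\cA\sqcup\cB$.
\end{lemma}

\begin{proof}
Let $z$ be the order of $\cA$ and put $C:=(k+2)kz+(k+1)(z+2)+1$. The given configuration has at least $2C$ vertices and maximum degree at most $k$, so it has a set $Z$ of $z$ vertices spanning no edge. Identify $Z$ with the vertex set of $\cA$. We create the $kz/2$ coloured edges of $\cA$ one at a time, by two contractions each, so that the coloured edges inside $Z$ are always exactly those created so far. One step removes four vertices and introduces at most $2k$ edges, so each colour loses at most $2k+4$ exclusive edges. Hence each colour always has more than $(k+1)(z+2)$ of them.

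Suppose that the current configuration is $(M_1,\dots,M_k)$ and we wish to create $xy$ in colour~$i$. Neither $x$ nor $y$ lies on an edge of colour $i$ inside $Z$ yet, so $a:=M_i(x)$ and $b:=M_i(y)$ are outside $Z$. The set $W:=Z\cup\{a,b\}$ and its neighbours comprise at most $(k+1)(z+2)$ vertices, so some exclusive edge $cd$ of colour $i$ avoids all of these. Then
\begin{equation}\label{eq:far}
M_j(c),\,M_j(d)\notin W\cup\{c,d\}\qquad\text{for all }j\ne i.
\end{equation}
Contract the available pair $ac$. This creates $xd$ in colour $i$, and an edge at $M_j(c)$ in each colour $j\ne i$. By~\eqref{eq:far}, the pair $bd$ is still available and $d$ keeps its partners in the colours $j\neq i$. Now contract $bd$. This creates $xy$ in colour $i$, and an edge at $M_j(d)$ in each colour $j\ne i$. By~\eqref{eq:far}, the only new coloured edge inside $Z$ is $xy$ in colour $i$. No edge inside $Z$ is lost, as $a,b,c,d\notin Z$.

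At the end, $Z$ spans $\cA$. Each colour is then a perfect matching on $Z$, so no edge leaves $Z$. The remaining vertices, of which there are at least $2C-2kz-z>0$, form $\cB$.
\end{proof}

\section{Counting -- Proof of Theorem~\ref{thm:count}}
\label{sec:count}

Put $K:=2k^2$. We begin with the effect of one contraction on the overlap.

\begin{lemma}\label{lem:step}
Let $v$ be a vertex of a $k$-configuration $\cM$.
\begin{enumerate}
\item[\rm(i)] Every available pair $uv$ satisfies $R(\cM/uv)\le R(\cM)+K$.
\item[\rm(ii)] If $R(\cM)=0$, or if $v$ lies on an edge with at least two colours, then all but at most $K$ of the available pairs $uv$ at $v$ satisfy $R(\cM/uv)\le\max\{R(\cM)-1,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only new edge of colour $i$ is $e_i:=M_i(u)M_i(v)$. So two colours $i\neq j$ gain at most two common edges, which gives~(i).

Call $u$ \emph{exceptional} if $u=M_i(M_j(v))$ or $u=M_i(M_j(M_i(v)))$ for some $i\ne j$. There are at most $K$ such vertices. Let $u$ be non-exceptional and fix $i\ne j$. Then $e_i\notin M_j$, since otherwise $M_i(u)=M_j(M_i(v))$. Similarly $e_j\notin M_i$. So colours $i$ and $j$ can gain a common edge only if $e_i=e_j$. As $M_i(u)\ne M_j(v)$, this means that $M_i(u)=M_j(u)$ and $M_i(v)=M_j(v)$, and then two common edges are replaced by one. Therefore $|M_i\cap M_j|$ does not increase, and it decreases if $v$ lies on an edge of $M_i\cap M_j$. Summing over $i<j$ gives~(ii).
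\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\cM$ be the given configuration, and set
\[
\rho:=2^{-(1-\eps)}\in(1/2,1),\qquad A:=K2^{K+1},\qquad B:=1+\frac{A}{1-\rho}.
\]
Fix an even constant $N\ge\max\{2B,\,2k+2\}$ so large that
\begin{equation}\label{eq:N}
m/2+K2^K\le\rho\,(m-1-k)\qquad\text{for all }m\ge N,
\end{equation}
and that every $k$-configuration of order $N$ and overlap zero is solvable. The latter is possible by Theorem~\ref{thm:exist}. Let $n$ be large, and write $n_t:=n-2t$ and $T:=(n-N)/2$.

\medskip\noindent\emph{The search tree.}
In each configuration $\cL$ of order $m>N$ choose a vertex $v$, on an edge with at least two colours if there is one. The \emph{children} of $\cL$ are the contractions $\cL/uv$ for all available pairs $uv$ at $v$. There are between $m-1-k$ and $m-1$ children, and exactly $m-1-k$ if $R(\cL)=0$.

Let $\cX_0:=\{\cM\}$, and for $0\le t<T$ let $\cX_{t+1}$ be the multiset of all children of members of $\cX_t$. The members of $\cX_t$ have order $n_t$. If $q_t$ denotes the proportion of them with positive overlap, then
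\begin{equation}\label{eq:growth}
n_t-1-k\le\frac{|\cX_{t+1}|}{|\cX_t|}\le n_t-1-k+kq_t.
\end{equation}
By~\eqref{eq:rec} we have $f(\cM)=\sum_{\cL\in\cX_T}f(\cL)$, so the choice of $N$ gives
\begin{equation}\label{eq:leaves}
(1-q_T)\,|\cX_T|\le f(\cM)\le(N-1)!!\,|\cX_T|.
\end{equation}

\medskip\noindent\emph{Positive overlap is rare.}
Give each configuration the weight $w(\cL):=2^{R(\cL)}-1$, and let $\beta_t$ be the average weight in $\cX_t$. Note that $q_t\le\beta_t$. Suppose that $\cL$ has order $m>N$ and weight $w$. By Lemma~\ref{lem:step}, all but at most $K$ of its children have weight at most $w/2$, and the rest have weight at most $2^K(w+1)$. So the total weight of its children is at most
\[
\frac{mw}{2}+K2^K(w+1)\le(m-1-k)\Big(\rho w+\frac Am\Big),
\]
where we used~\eqref{eq:N} and $m-1-k\ge m/2$. Summing over $\cX_t$ and using the lower bound in~\eqref{eq:growth}, we get $\beta_{t+1}\le\rho\beta_t+A/n_t$. Since $n_t$ decreases with $t$, it follows that
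\[
\beta_t\le\rho^t\,2^{R(\cM)}+\frac{A}{(1-\rho)n_t}.
\]
If $n_t\le\eps n$, then $t\ge(1-\eps)n/2$, and the first term is at most
\[
2^{-(1-\eps)^2n/2+(1-2\eps)n/2}=2^{-\eps^2n/2}\le 1/n.
\]
Hence
\begin{equation}\label{eq:rare}
q_t\le B/n_t\qquad\text{whenever }n_t\le\eps n.
\end{equation}

\medskip\noindent\emph{The count.}
By~\eqref{eq:rare} we have $q_T\le B/N\le1/2$, so~\eqref{eq:leaves} gives $f(\cM)=\Theta(|\cX_T|)$. Treating the terms with $n_t>\eps n$ trivially, we also get
\[
\sum_{t<T}\frac{q_t}{n_t}\le\frac n2\cdot\frac1{\eps n}+B\sum_{m\ge1}\frac1{m^2}=O(1).
\]
The two bounds in~\eqref{eq:growth} differ by a factor of at most $\exp(2kq_t/n_t)$. Therefore
\[
f(\cM)=\Theta(1)\prod_{t<T}(n_t-1-k)=\Theta\big((n-1)!!\big)\prod_{t<T}\Big(1-\frac{k}{n_t-1}\Big).
\]
The last product is $\Theta(n^{-k/2})$, because $\log(1-x)=-x+O(x^2)$ for $0\le x\le1/2$ and $\sum_{t<T}1/(n_t-1)=\frac12\log n+O(1)$. As $(n-1)!!=\Theta((n/e)^{n/2})$, the theorem follows.
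\end{proof}

\section{Spreadness and proof of Theorem~\ref{thm:random}}
\label{sec:random}

A family $\cH$ of subsets of a finite set $X$ is \emph{$\kappa$-spread} if each $S\subseteq X$ is contained in at most $\kappa^{-|S|}|\cH|$ members of $\cH$. We use the following consequence of \cite[Theorem 1.6]{FKNP}; see \cite[Theorem 1.2]{PSSS} for this formulation.

\begin{theorem}[Frankston, Kahn, Narayanan and Park]\label{thm:FKNP}
There is an absolute constant $C_0$ with the following property. Let $\cH$ be a non-empty $\kappa$-spread family of subsets of $X$, and keep each element of $X$ independently with probability $p\ge C_0\kappa^{-1}\log|X|$. Then the kept elements include a member of $\cH$ with probability tending to $1$ as $|X|\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:spread}
For each $k$ there is $\gamma>0$ such that, for large $n$, the mates of any $k$-configuration $\cM$ of order $n$ and overlap zero form a non-empty $\gamma n$-spread family of subsets of $E(K_n)$.
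\end{lemma}

\begin{proof}
Theorem~\ref{thm:count} gives $f(\cM)=\Theta(n^{-k/2}(n-1)!!)$. Let $S$ be a set of $s\ge1$ edges that lies in exactly $f_S>0$ mates. We claim that
\[
f_S=O\big(2^s\,n^{-k/2}(n-2s-1)!!\big).
\]
If $s>n/(8K)$, this holds because $f_S\le(n-2s-1)!!$ and $2^s\ge n^{k/2}$. Otherwise, contract the edges of $S$ one by one. By Observation~\ref{obs:contract} and Lemma~\ref{lem:step}(i), the result has $f_S$ mates, order $n-2s\ge n/2$, and overlap at most $Ks\le(n-2s)/4$. So the claim follows from Theorem~\ref{thm:count} with $\eps=1/4$.

The ratio $(n-1)!!/(n-2s-1)!!$ is the product of the $s$ largest of the $n/2$ factors of $(n-1)!!$. It is thus at least $((n-1)!!)^{2s/n}\ge(n/e)^s$. Hence $f_S/f(\cM)=O((2e/n)^s)$, which is at most $(\gamma n)^{-s}$ for a small constant $\gamma$, as $s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We may couple $G(n,p)$ so that it contains $k$ independent copies $G_1,\dots,G_k$ of $G(n,p/k)$. Fix any perfect matching $M_0$ of $K_n$. For $j=1,\dots,k$ in turn, suppose that $M_0,\dots,M_{j-1}$ are edge-disjoint and depend only on $G_1,\dots,G_{j-1}$. If $C$ is large enough, then Lemma~\ref{lem:spread} and Theorem~\ref{thm:FKNP} show that, with high probability, $G_j$ contains a mate $M_j$ of $(M_0,\dots,M_{j-1})$. This mate is edge-disjoint from the earlier matchings. Then $M_1,\dots,M_k$ are as required.
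\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Glock and Sgueglia~\cite{GS} conjecture that the proportion of perfect matchings that are mates of $k$ edge-disjoint matchings is $(1+o(1))(\pi/(2n))^{k/2}$. Our argument does not settle this. The main loss is in~\eqref{eq:leaves}, where the number of mates of a solvable configuration of order $N$ is bounded only between $1$ and $(N-1)!!$. To find the constant by this route, one would need more information on the distribution of the members of $\cX_T$.

The bipartite analogues in \cite[Section 7]{GS} involve an additional parity condition, and we have not treated them here.

\end{document}
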